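\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}\def\FF{\mathbb{F}}\def\TT{\mathbb{T}}
\def\VV{\mathbb{V}}\def\Ad{\mathbb{A}}\def\calO{\mathcal{O}}\def\calC{\mathcal{C}}
\def\calA{\mathcal{A}}\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}\def\fg{\mathfrak{g}}
\def\GSp{\mathrm{GSp}}\def\Sp{\mathrm{Sp}}\def\GL{\mathrm{GL}}\def\Gal{\mathrm{Gal}}
\def\Pa{\mathrm{Pa}}\def\Kl{\mathrm{Kl}}\def\Hs{\mathrm{Hs}}\def\Frob{\mathrm{Frob}}
\def\tr{\operatorname{tr}}\def\rk{\operatorname{rank}}\def\sing{\mathrm{ss}}
\def\rb{\overline{\rho}}\def\sfA{\mathsf{A}}\def\sfB{\mathsf{B}}\def\sfH{\mathsf{H}}
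\def\rme{\mathrm{e}}\def\rmm{\mathrm{m}}

\begin{document}
\title{Paramodular level lowering without level raising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Wang's level lowering theorem for cuspidal automorphic representations of $\GSp_4$ with paramodular level at a prime $p$. An intersection computation on supersingular curves shows that the monodromy operator at $p$ has torsion-free cokernel on the cohomology of the Siegel threefold. If the level could not be lowered, this would force the cohomology at Taylor--Wiles levels to grow too slowly. The argument uses no level raising, no quaternionic Shimura variety and no automorphy lifting theorem. It also removes the rigidity, semisimplicity, vanishing and small weight hypotheses from the theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

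\subsection{Motivations}
Let $f$ be a newform whose level is exactly divisible by $p$. Ribet's theorem \cite{Rib} removes $p$ from the level when the mod $l$ representation of $f$ is irreducible and unramified at $p$. For $p\not\equiv1\bmod l$ this is Mazur's principle, which needs only the reduction of one modular curve at $p$. For $p\equiv 1\bmod l$, Ribet raises the level at a second prime $q$ and compares a modular curve with a Shimura curve at both $p$ and $q$.

Wang \cite{Wang} carried this strategy over to $\GSp_4$, where the second prime is expensive. One needs the supersingular locus of a quaternionic unitary Shimura variety, its Tate cycles, and the arithmetic level raising theorem of \cite{Wang2}. In this article we show that the geometry behind Mazur's principle is enough for all $p$, once it is combined with a count of dimensions.

\subsection{Main results}
Let $l\geq5$ and $p\neq l$ be primes, and let $\Pa(p)\subset\GSp_4(\QQ_p)$ be the paramodular subgroup. As throughout \cite{Wang}, automorphic representations have trivial central character.

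\begin{Thm}\label{main}
Let $\pi$ be a cuspidal automorphic representation of $\GSp_4(\Ad)$ of general type and weight $(k_1,k_2)$, where $k_1\geq k_2\geq3$ and $k_1\equiv k_2\bmod 2$. Let $U^p\subset\GSp_4(\Ad^{\infty p})$ be a neat open compact subgroup with $\pi^{\Pa(p)U^p}\neq0$, and let $\pi_p$ be of type $\mathrm{IIa}$. Assume that the residual representation $\rb=\rb_{\pi,\lambda}$ has the following properties.
\begin{enumerate}
\item It is unramified at $p$ and generic there: $\tr\rb(\Frob_p)\neq\pm2p(p+1)$.
\item Its image contains $\GSp_4(\FF_l)$.
\end{enumerate}
Then $\rb\cong\rb_{\breve\pi,\lambda}$ for a cuspidal automorphic representation $\breve\pi$ of general type and weight $(k_1,k_2)$ such that $\breve\pi^{U^p}\neq0$ and $\breve\pi_p$ is an unramified principal series.
\end{Thm}

This contains the main theorem of \cite{Wang}, which is Theorem 3 of its introduction, and also its Theorem 2. (The level of $\breve\pi$ away from $p$ is not specified there, so one may shrink $U^p$ to make it neat.) Besides (1) and (2), that main theorem assumes:
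\begin{itemize}
\item[(a)] $l+1\geq k_1+k_2$, which forces $l\geq5$, and $\rb$ is rigid;
\item[(b)] the localized cohomology of two Shimura varieties lies in degree $3$;
\item[(c)] the reduction of the localized paramodular cohomology is a semisimple Galois module.
\end{itemize}
None of these is needed here. Remark \ref{semisimple} explains why it matters to avoid (c).

The geometric step is the following statement, whose notation is fixed in \S\ref{notation} and \S\ref{levels}. Here $\fm$ is the maximal ideal of the Hecke algebra attached to $\rb$, and $\tau$ generates the $l$-part of tame inertia at $p$.

\begin{Thm}\label{mono}
Let $\rb$ be as in Theorem \ref{main}. For every good level $K=\Pa(p)K^p$, the cokernel of $\tau-1$ on $H^3_c(X_{K,\overline\QQ},\VV)_\fm$ is torsion-free.
\end{Thm}

Theorem \ref{main} is deduced as follows. Suppose the level cannot be lowered. Then Theorem \ref{mono} forces Frobenius to be scalar on the two-dimensional Steinberg part of the local representation wherever the monodromy vanishes. For $p\not\equiv1\bmod l$ this is absurd. For $p\equiv 1\bmod l$ it leaves only $9$ deformation parameters at $p$, whereas the diamond operators at Taylor--Wiles primes require $10=\dim\Sp_4$.

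We quote the following standard results: the Picard--Lefschetz formula (\S\ref{cycles}), the Galois representations for $\GSp_4$ and the transfer from its definite inner form (\S\ref{auto}), the basic geometry of Siegel threefolds (\S\ref{geom}, \S\ref{generic}), and the dimensions of local lifting rings (\S\ref{final}). No result of \cite{Wang}, \cite{Wang2} or \cite{vH} is used.

\subsection{Survey of related results}
\begin{itemize}
\item Van Hoften \cite{vH} proved Mazur's principle at paramodular level when $\rb(\Frob_p)$ has four distinct eigenvalues and the weight is regular and small. Theorem \ref{mono} is a variant of his integral weight--monodromy theorem; a localized version is in \cite[\S5]{Wang}. The idea of comparing with hyperspecial level through Klingen level is his. We derive Theorem \ref{mono} from an explicit identity of cycles, in which Wang's genericity condition appears.
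\item Automorphy lifting gives another route to level lowering. See Gee--Geraghty \cite{GG} in the ordinary case, and \cite{BLGGT}, \cite{Yam} for the potentially diagonalizable methods that cover the Fontaine--Laffaille range. That route passes to unitary groups over a CM field, proves a deformation ring finite, constructs a lift, proves it automorphic and descends. The proof below has none of these steps, and so needs no condition at $l$.
\item The auxiliary primes are those of Taylor--Wiles \cite{TW}, and the frames are Kisin's \cite{Kis}. We do not patch; Brochard \cite{Bro} also works at a single auxiliary level, by different commutative algebra. Manning--Shotton \cite{MS} combine Taylor--Wiles primes with bad reduction to prove Ihara's lemma. Dotto--Thorne \cite{DT} extend Mazur's principle for Shimura curves to places of norm $\equiv1$, modulo high powers of $\lambda$ and with a loss of precision.
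\item Proposition \ref{conc} rests on Urban's remark, reported in \cite{MT} and \cite{Wang}, that the complement of the Igusa divisor is affine. It uses the congruence relation in the manner of Emerton--Gee \cite{EG}. Much more general vanishing theorems are now known; see \cite{CS}.
\end{itemize}

\subsection{Notations and conventions}\label{notation}
We fix $\mathbb{C}\cong\overline\QQ_l$. Let $\calO$ be the ring of integers of a large finite extension of $\QQ_l$, with uniformizer $\lambda$ and residue field $k$. Frobenius elements are geometric, and $\epsilon$ is the cyclotomic character. We fix $\tau$ in the inertia group at $p$ mapping to a generator of $\ZZ_l(1)$, and put $\Hs=\GSp_4(\ZZ_p)$. The data $\pi,U^p,\rb$ are those of Theorem \ref{main} throughout.

\section{Review of vanishing cycles}\label{cycles}

Let $X$ be a separated $\ZZ_p$-scheme of finite type and relative dimension $3$, with geometric special fibre $Y$. Suppose $X$ is smooth outside a finite set $\Sigma\subset Y$, near which it is \'etale locally $z_1z_2-z_3z_4=p$. For a lisse $\calO$-sheaf $\VV$ with free stalks, put
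\[
\Phi(\VV)=\bigoplus_{x\in\Sigma}(R^3\Psi\VV)_x,\qquad
\Phi'(\VV)=\bigoplus_{x\in\Sigma}H^3_{\{x\}}(Y,R\Psi\VV).
\]
We need three facts from \cite[XIII, XV]{SGA7}.
\begin{itemize}
\item[(P1)] The complex of vanishing cycles is $\Phi(\VV)[-3]$, supported on $\Sigma$. Hence there is an exact sequence
\[
H^3_c(Y,R\Psi\VV)\xrightarrow{\ \mathrm{ca}\ }\Phi(\VV)\longrightarrow H^4_c(Y,\VV),
\]
whose second map factors through $H^4_\Sigma(Y,\VV)$.
\item[(P2)] The modules $\Phi'(\VV)$ and $\Phi(\VV^\vee(3))$ are free and dual to each other. The natural map $\mathrm{coca}\colon\Phi'(\VV)\to H^3_c(Y,R\Psi\VV)$ is adjoint, under cup product, to the map $\mathrm{ca}$ for $\VV^\vee(3)$.
\item[(P3)] On $H^3_c(Y,R\Psi\VV)$ we have $\tau-1=\mathrm{coca}\circ\mathrm{Var}\circ\mathrm{ca}$. The map $\mathrm{Var}\colon\Phi(\VV)\to\Phi'(\VV)$ is an isomorphism, because the right side of the local equation is a uniformizer.
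\end{itemize}
For the Siegel threefolds and automorphic sheaves below, $H^i_c(Y,R\Psi\VV)=H^i_c(X_{\overline\QQ_p},\VV)$ by \cite[Corollary 4.6]{LS}. All these maps commute with the Hecke operators away from $pl$.

\section{Automorphic and Galois representations}\label{auto}

\subsection{Levels and Hecke algebras}\label{levels}
Let $Z$ be the pro-$l$ part of the central subgroup $\widehat\ZZ^\times$ of $\GSp_4(\Ad^\infty)$. Call a level \emph{good} if it is the product of $Z$ with a level $K_pK^p$ in which $K_p$ is parahoric and $K^p$ is neat. We absorb $Z$ into $K^p$, and then call $K^p$ good as well.

An automorphism of a polarized abelian surface with good level structure is scalar and has $l$-power order, so it is trivial. Thus a Siegel threefold of good level is a free quotient of one of neat level, and the results we quote for neat levels descend to it. Since $Z$ acts trivially on $\pi$, we may assume that $U^p$ is good.

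Let $X_K$ be the Siegel threefold of level $K$. Let $\VV$ be the sheaf attached to a $K$-stable $\calO$-lattice in the representation of highest weight $(k_1-3,k_2-3)$ on which the centre acts trivially. Its dual $\VV^\vee$ is of the same kind.

Let $S\ni p,l$ be a finite set of primes outside which $K$ is hyperspecial and $\pi$ is unramified. Let $\TT$ be the spherical Hecke algebra over $\calO$ away from $S$. For $v\notin S$ let $P_v\in\TT[X]$ be the monic spin Hecke polynomial. The maximal ideal $\fm\subset\TT$ attached to $\pi$ satisfies
\[
P_v(X)\equiv\det(X-\rb(\Frob_v))\bmod\fm.
\]
The central operators are $1$ modulo $\fm$. This has two consequences. First, $\fm$ is stable under transposition, so duality respects localization at $\fm$. Second, a central character occurring at $\fm$ in good level is trivial, since its order is both a power of $l$ and prime to $l$.

\subsection{Galois representations}
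Let $\calA$ be the set of finite parts $\Pi$ of cuspidal representations of general type and weight $(k_1,k_2)$ with residual representation $\rb$. Cohomological eigensystems that are not of general type have reducible Galois representations, so they do not occur at $\fm$.

\begin{theorem}[\cite{Wei}, \cite{Mok}, \cite{GeT}; see {\cite[\S2.7]{BCGP}}]\label{galois}
For $\Pi\in\calA$, the representation $\rho_\Pi\colon G_\QQ\to\GSp_4(\overline\QQ_l)$ has multiplier $\epsilon^{-3}$. It is de Rham at $l$, with distinct Hodge--Tate weights depending only on $(k_1,k_2)$. For every prime $v$, the component $\Pi_v$ is tempered, and the Frobenius semisimplified Weil--Deligne representation of $\rho_\Pi$ at $v$ is the parameter \cite{GT} of $\Pi_v\otimes|\cdot|^{-3/2}$. For good $K$ the interior cohomology is
\begin{equation}\label{decomp}
H^3_!(X_{K,\overline\QQ},\VV)_\fm\otimes\overline\QQ_l\cong\bigoplus_{\Pi\in\calA}\rho_\Pi\otimes\Pi^K.
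\end{equation}
\end{theorem}

By \cite[Tables A.1, A.7, A.15]{RS}, a tempered $\Pi_p$ with an $\Hs$-fixed vector is an irreducible unramified principal series. A tempered $\Pi_p$ with a $\Pa(p)$-fixed vector but no $\Hs$-fixed vector is of type IIa. In that case inertia acts unipotently on $\rho_\Pi$, and a Frobenius lift has eigenvalues
\begin{equation}\label{IIa}
\alpha,\quad up,\quad up^2,\quad p^3/\alpha\qquad\text{with }u=\pm1.
\end{equation}
The operator $\tau-1$ has rank one and carries an eigenline for $up^2$ onto one for $up$. The space $\Pi_p^{\Pa(p)}$ is a line, and the sign of the Atkin--Lehner involution on it determines $u$.

\subsection{The definite inner form}
Let $G'$ be the inner form of $\GSp_4$ that is compact modulo centre at $\infty$ and split outside $p\infty$. The building of $G'(\QQ_p)$ is a tree whose vertices have valencies $p^2+1$ and $p+1$. Let $K'$ be the parahoric subgroup of a vertex of valency $p^2+1$.

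Let $\calC(K^p)$ be the finite free $\calO$-module of $\VV$-valued algebraic modular forms on $G'$ of level $K'K^p$. Let $\Theta$ be the Hecke operator at $p$, supported on elements of unit similitude, that sums over all paths of length two in the tree. Backtracking is allowed.

We use two known results. By \cite[Theorem 11.4]{RW}, an automorphic representation $\Pi'$ of $G'$ of general type transfers to a cuspidal representation of $\GSp_4$ of general type, with the corresponding weight and the same $L$-parameter at every prime. By \cite{GTa}, the constituents of an unramified principal series $(\chi\circ\mathrm{Nrd})\rtimes\sigma$ of $G'(\QQ_p)$ have semisimplified parameter $\chi^2\sigma\oplus\chi\sigma|\cdot|^{1/2}\oplus\chi\sigma|\cdot|^{-1/2}\oplus\sigma$.

\begin{lemma}\label{unit}
For good $K^p$, the operator $\Theta-2p(p+1)$ is invertible on $\calC(K^p)_\fm$.
\end{lemma}

\begin{proof}
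Let $\Pi'$ contribute to $\calC(K^p)_\fm$, and let $\Pi\in\calA$ be its transfer. Since $\Pi'_p$ has a $K'$-fixed vector, it embeds in an unramified $(\chi\circ\mathrm{Nrd})\rtimes\sigma$. The central character is trivial, so $u=\chi\sigma(p)=\pm1$.

View the fixed vector as a function on the vertices of valency $p^2+1$. It is constant on the horocycles about one end of the tree, and two steps towards that end multiply it by $p^{3/2}\chi(p)^{\pm1}$. Of the paths of length two from a vertex, one approaches the end, $p^3$ move away from it, and $p^2+p$ return to the same horocycle. So $\Theta$ has eigenvalue
\[
p^{3/2}\chi(p)+p^{3/2}\chi(p)^{-1}+p^2+p=u\tr\rho_\Pi(\Frob_p).
\]
By genericity this is not congruent to $2p(p+1)$. Thus every eigenvalue of $\Theta-2p(p+1)$ is a unit.
\end{proof}

\section{Siegel threefolds with parahoric level}\label{geom}

\subsection{The Klingen correspondence}
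Fix a neat or good $K^p$, and consider three moduli schemes over $\ZZ_p$ with level $K^p$. The scheme $X_\Hs$ classifies principally polarized abelian surfaces $\sfA$. The scheme $X_\Pa$ classifies abelian surfaces $\sfB$ with a polarization of degree $p^2$. The scheme $X_\Kl$ classifies pairs $(\sfA,\sfH)$ with $\sfH\subset\sfA[p]$ of order $p$. There are proper maps
\[
X_\Hs\xleftarrow{\ p_1\ }X_\Kl\xrightarrow{\ p_2\ }X_\Pa,\qquad p_1(\sfA,\sfH)=\sfA,\quad p_2(\sfA,\sfH)=\sfB=\sfA/\sfH,
\]
and $p_1^*\VV=p_2^*\VV$. Let $Y_0$ and $Y$ be the geometric special fibres of $X_\Hs$ and $X_\Pa$. Their ordinary loci are dense. We recall the following facts.
\begin{itemize}
\item[(G1)] $X_\Hs$ is smooth, and $X_\Pa$ is as in \S\ref{cycles}. The set $\Sigma$ consists of the points where the kernel of the polarization is $\alpha_p\times\alpha_p$ \cite{Yu11}.
\item[(G2)] $X_\Kl$ is regular. Its geometric special fibre is reduced, and is the union of two smooth threefolds $Z^\rmm,Z^\rme$ meeting transversally in a surface $D$. The group $\sfH$ is generically multiplicative on $Z^\rmm$ and generically \'etale on $Z^\rme$ \cite{GTi}.
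\item[(G3)] Let $\Sigma'\subset Y_0$ be the set of superspecial points. The supersingular locus of $X_\Kl$ lies in $D$. It is the union of the projective lines $E_x=p_2^{-1}(x)$ for $x\in\Sigma$ and $F_y=p_1^{-1}(y)$ for $y\in\Sigma'$. On this locus $p_1$ is injective away from the $F_y$. There are $p^2+1$ crossing points on each $E_x$ and $p+1$ on each $F_y$ \cite[\S4]{Yu06}.
\item[(G4)] The sets $\Sigma$, $\Sigma'$ and the set of crossing points are the Shimura sets of $G'$ attached to the two kinds of vertex and to an edge of the tree. This is compatible with incidence and with the prime-to-$p$ Hecke action \cite[Theorem 6.30]{RZ}, \cite{Ibu}.
\end{itemize}
Let $L_\sfA$ and $L_\sfB$ be the classes of the determinants of the Hodge bundles. They are ample on $Y_0$ and $Y$ respectively.

\begin{lemma}\label{numbers}
\leavevmode
\begin{enumerate}
\item Both $Z^\rmm\to Y$ and $Z^\rme\to Y$ have one-point geometric fibres outside $\Sigma$.
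\item The degrees of $(p_1,p_2)$ are $(p+1,\,p)$ on $Z^\rmm$ and $(p^2(p+1),\,1)$ on $Z^\rme$.
\item The class of $D$ is $L_\sfB-L_\sfA$ on $Z^\rmm$ and $L_\sfA-L_\sfB$ on $Z^\rme$.
\item $p_{1*}[D]=p(p-1)L_\sfA$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two Oort--Tate parameters of $\sfH$ have product $p$ up to a unit. By (G2) they are therefore local equations for $Z^\rmm$ and $Z^\rme$. So $Z^\rmm$ is the locus where $\sfH$ is not \'etale, and $Z^\rme$ is the locus where it is not multiplicative. Their intersection $D$ is the scheme of lines in $\mathrm{Lie}\,\sfA$ killed by the $p$-operation.

(1) The fibre of $p_2$ over $\sfB$ classifies subgroups $\sfH^\vee$ of order $p$ in the kernel of the dual polarization $\sfB^\vee\to\sfB$. Outside $\Sigma$ there are two cases. Either this kernel is $\mu_p\times\ZZ/p$, which gives one point on each component, or it is local-local with a unique subgroup $\alpha_p$, which gives one point on $D$.

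(2) In $\mu_p^g\times(\ZZ/p)^g$, the scheme of multiplicative subgroups of order $p$ has length $(p^g-1)/(p-1)$. The scheme of \'etale ones is $p^g$ times as long, since the lifts of a line in $(\ZZ/p)^g$ form a $\mu_p^g$-torsor. Apply this to $\sfH$ with $g=2$ and to $\sfH^\vee$ with $g=1$.

(3) The cokernel of $\omega_\sfB\to\omega_\sfA$ is $\omega_\sfH$. So the determinant of this map has divisor $Z^\rmm$. Moreover $Z^\rmm+Z^\rme$ is the divisor of $p$.

(4) The image of $D$ is the non-ordinary locus. This is the reduced divisor of the Hasse invariant, of class $(p-1)L_\sfA$. At a geometric point of $p$-rank one, the $p$-operation is $(a,b)\mapsto(a^p,0)$ in a suitable basis. So the fibre of $D$ has length $p$.
\end{proof}

\subsection{A relation among supersingular curves}
Put $\calC=\bigoplus_{x\in\Sigma}\VV_x$ and $\calC'=\bigoplus_{y\in\Sigma'}\VV_y$. Summing over crossing points gives maps $\calC\to\calC'\to\calC$. By (G4), $\calC=\calC(K^p)$ and the composite is $\Theta$.

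Write $H^4_\sing$ for cohomology with supports in the supersingular locus. For $*\in\{\rmm,\rme\}$, purity gives $H^4_\sing(Z^*,\VV(2))=\calC\oplus\calC'$, through the cycle classes of the $E_x$ and $F_y$.

By Lemma \ref{numbers}(1), the cone of $\VV\to R(p_2|_{Z^*})_*\VV$ is supported on $\Sigma$ and lies in degree $2$. Hence pullback from $Y$ to $Z^*$ is an isomorphism on $H^4_c$, and on $H^4$ with supports in any closed subset of $Y$ and its preimage. This gives the following Hecke equivariant maps.
\begin{itemize}
\item The classes of the $E_x$ in $Z^\rme$ define $\iota\colon\calC\xrightarrow{\sim}H^4_\Sigma(Y,\VV(2))\subset H^4_\sing(Y,\VV(2))$.
\item Pullback to $Z^*$ defines $\theta^*=(p_2^*)^{-1}p_1^*$ from $Y_0$ to $Y$, compatibly on $H^4_\sing$ and $H^4_c$.
\item The classes $p_{1*}[E_x]$ define $\gamma\colon\calC\to H^4_\sing(Y_0,\VV(2))$.
\end{itemize}

\begin{proposition}\label{relation}
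We have $(p\,\theta^\rmm-p^{-1}\theta^\rme)\circ\gamma=\iota\circ(\Theta-2p(p+1))$.
\end{proposition}

\begin{proof}
It suffices to prove this modulo each power of $\lambda$. We may shrink $K^p$, since pullback is injective on $\calC\oplus\calC'$. So we may assume that the sheaf is constant, and then that it is $\ZZ_l$. We may also assume that $E_x$ and $F_y$ meet at most once, and we write $x\sim y$ when they do.

Let $E^*_x,F^*_y\in H^4_\sing(Y,\ZZ_l(2))$ correspond to the classes of the two kinds of line in $Z^*$, and put $C_x=p_{1*}[E_x]$. Considering supports, we can write
\[
\theta^*C_x=a^*E_x^*+b^*\sum_{y\sim x}F_y^*,\qquad
E^\rmm_x=c_1E^\rme_x,\qquad
F^\rmm_y=c_2F^\rme_y+c_3\sum_{x\sim y}E^\rme_x.
\]
The coefficients do not depend on $x$ or $y$. Indeed, they are unchanged on shrinking $K^p$, and by (G4) and weak approximation $\GSp_4(\Ad^{\infty p})$ is transitive on the crossing points in the tower. For the same reason the positive integers $e=E_x\cdot L_\sfA$ and $f=F_y\cdot L_\sfB$ are constant. Put $t=e/f$. Lemma \ref{numbers}(3) gives the intersection numbers
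\[
\begin{array}{c|cccc}
 &L_\sfA&L_\sfB&D\text{ on }Z^\rmm&D\text{ on }Z^\rme\\ \hline
E_x&e&0&-e&e\\
F_y&0&f&f&-f
\end{array}
\]

First pair $p_1^*C_x$ with $L_\sfA$. This shows that $a^*$ is the degree of $p_1$, so $a^\rmm=p+1$ and $a^\rme=p^2(p+1)$. Next pair it with $D$. By Lemma \ref{numbers}(4),
\[
-(p+1)e+b^\rmm(p^2+1)f\;=\;p(p-1)e\;=\;p^2(p+1)e-b^\rme(p^2+1)f.
\]
Hence $b^\rmm=t$ and $b^\rme=pt$.

Now let $\xi\in H^4_c(Y,\ZZ_l(2))$. The number $p_2^*\xi\cdot D$ is the same on $Z^\rmm$ and $Z^\rme$, since it is the integral of $p_2^*\xi$ over $D$. The number $p_2^*\xi\cdot L_\sfB$ is $p$ times as large on $Z^\rmm$ as on $Z^\rme$, by Lemma \ref{numbers}(2). Taking $\xi=E^\rmm_x$ and $\xi=F^\rmm_y$ gives
\[
-e=c_1e,\qquad f=pc_2f,\qquad f=-c_2f+c_3(p+1)e.
\]
Hence $c_1=-1$, $c_2=1/p$ and $c_3=1/(pt)$. Altogether
\begin{align*}
p\,\theta^\rmm C_x&=-p(p+1)E^\rme_x+t\sum_{y\sim x}F^\rme_y+\sum_{y\sim x}\sum_{x'\sim y}E^\rme_{x'},\\
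p^{-1}\theta^\rme C_x&=\phantom{-}p(p+1)E^\rme_x+t\sum_{y\sim x}F^\rme_y.
\end{align*}
Subtracting proves the proposition.
\end{proof}

\section{Cohomological vanishing and monodromy}

\subsection{The generic fibre}\label{generic}
In this subsection all cohomology is taken over $\overline\QQ$.

\begin{proposition}\label{conc}
Let $K$ be neat or good, and let $\mathbb W$ be $\VV$ or $\VV/\lambda$. Then $H^i_c(X_K,\mathbb W)_\fm\to H^i(X_K,\mathbb W)_\fm$ is an isomorphism, and both sides vanish for $i\neq3$. In particular
\[
M(K):=H^3_c(X_K,\VV)_\fm
\]
is free over $\calO$, and $M(K)/\lambda=H^3(X_K,\VV/\lambda)_\fm$.
\end{proposition}

\begin{proof}
We first treat constant coefficients $k$ on the threefold $X$ of principal level $n$, where $n$ is divisible by $l$ and supported on $S$. Let $Y(n)$ be the open modular curve of level $n$. The constituents of $H^1(Y(n),\overline k)$ have dimension at most $2$. Let $L$ be the extension of $\QQ(\mu_n)$ that they cut out.

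The Sylow $l$-subgroups of $\Gal(L/\QQ)$ are abelian, and those of $\Sp_4(\FF_l)$ are not. So $\rb(G_L)\cap\Sp_4(\FF_l)$ is a nontrivial normal subgroup of $\Sp_4(\FF_l)$. Hence there is $g\in G_L$ with $\rb(g)=-1$.

The congruence relation \cite[VII.4]{FC} says that $P_v(\Frob_v)=0$ on $H^i(X,k)$ and $H^i_c(X,k)$ for $v\notin S$. By Chebotarev's theorem, $g+1$ is then nilpotent on their localizations at $\fm$. So a Hecke and Galois stable subquotient on which $g$ is unipotent vanishes at $\fm$. We apply this twice.

Products of elliptic curves form a smooth divisor $P\subset X$. Over $\QQ(\mu_n)$ it is a disjoint union of products of two components of $Y(n)$, so $g$ is unipotent on $H^*(P,k)$. The complement of $P$ is finite over the coarse moduli space of smooth curves of genus two, which is affine \cite{Igu}. By Artin vanishing, $H^{i-2}(P,k(-1))\to H^i(X,k)$ is onto for $i>3$. Thus $H^i(X,k)_\fm=0$ for $i>3$.

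Next take a smooth toroidal compactification of $X$ over $\QQ(\mu_n)$ with strict normal crossings boundary \cite[IV.6]{FC}. Its boundary strata are split tori and universal elliptic curves over components of $Y(n)$. Since $l\mid n$, the element $g$ is unipotent on their cohomology with coefficients in $k$. It is therefore unipotent on the kernel and cokernel of $H^i_c(X,k)\to H^i(X,k)$, and this map is an isomorphism at $\fm$. Duality now gives vanishing for $i<3$.

For general $K$, pass to the limit over $n$, where $\VV/\lambda$ becomes constant. The Hochschild--Serre spectral sequence gives the isomorphism for $\VV/\lambda$ on $X_K$, and vanishing for $i<3$. The same holds for $\VV^\vee/\lambda$, so duality gives vanishing for $i>3$. The assertions for $\VV$ follow from the long exact sequence for multiplication by $\lambda$ and Nakayama's lemma.
\end{proof}

In particular \eqref{decomp} describes $M(K)\otimes\overline\QQ_l$ for good $K$.

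\subsection{The special fibre}
\begin{proof}[Proof of Theorem \ref{mono}]
Since $X_\Hs$ is smooth, Proposition \ref{conc} gives $H^4_c(Y_0,\VV)_\fm=0$. By Proposition \ref{relation}, the image of $\iota\circ(\Theta-2p(p+1))$ in $H^4_c(Y,\VV(2))_\fm$ is then zero. By Lemma \ref{unit}, this says that $H^4_\Sigma(Y,\VV)_\fm\to H^4_c(Y,\VV)_\fm$ is zero. So $\mathrm{ca}\colon M(K)\to\Phi(\VV)_\fm$ is onto, by (P1).

The same holds for $\VV^\vee$. By (P2), $\mathrm{coca}\colon\Phi'(\VV)_\fm\to M(K)$ is therefore a split injection of $\calO$-modules. By (P3) its image is $(\tau-1)M(K)$.
\end{proof}

\begin{remark}\label{semisimple}
Suppose $\pi^K\neq0$. Then $\tau\neq1$ on $M(K)$, and so $\tau\neq1$ on $M(K)/\lambda$ by Theorem \ref{mono}. Every constituent of $M(K)/\lambda$ is $\rb$, which is unramified at $p$. So this module is not semisimple. Neither is the corresponding module at the underlying neat level, which contains it.

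Hypothesis (c) of the introduction is thus incompatible with the other hypotheses if the reduction is taken modulo $\lambda$, as in the proofs of \cite{Wang}. If the reduction is taken modulo $\fm$, then (c) is automatic at good level, by the matrix algebra action described below. We use (c) in neither form.
\end{remark}

\section{Mazur's principle over the Hecke algebra}\label{mazur}

In this section $K^p$ is good, $\pi^{K^p}\neq0$, and we assume $M(\Hs K^p)=0$. Then every $\Pi$ occurring in $M(\Pa(p)K^p)$ is of type IIa at $p$. Let $M$ be the Atkin--Lehner eigenspace of $M(\Pa(p)K^p)$ in which $\pi$ occurs. It is a nonzero direct summand, and the sign $u$ of \eqref{IIa} is constant on it.

The image $T$ of $\TT$ in $\mathrm{End}(M)$ is local, reduced and finite flat over $\calO$. By Carayol's theorem \cite{Car}, the $\rho_\Pi$ occurring in $M$ come from one lift
\[
\rho\colon G_\QQ\to\GSp_4(T)
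\]
of $\rb$, with multiplier $\epsilon^{-3}$. (The invariant pairing exists because $\rho$ is determined by its trace. It is unique up to a unit, so it is alternating, as it is modulo $\fm_T$.)

The map $\rho\colon T[G_\QQ]\to\mathrm{Mat}_4(T)$ is onto because $\rb$ is absolutely irreducible. Its kernel kills $M$ by \eqref{decomp}. So $M$ is a $\mathrm{Mat}_4(T)$-module. Let $\phi$ be the image of a Frobenius lift at $p$, and put $N=\rho(\tau)-1$. Inertia at $p$ acts through the $l$-adic powers of $1+N$.

By \eqref{IIa}, the characteristic polynomial of $\phi$ is $(X-up)(X-up^2)q(X)$, where
\[
q(X)=X^2-(\tr\phi-up(p+1))X+p^3.
\]
For $i=1,2$ we have $q(up^i)=-up^i(\tr\phi-2up(p+1))$, which is a unit by genericity. Hence $T^4=W\oplus W'$, with $W$ and $W'$ free of rank two and killed by $(\phi-up)(\phi-up^2)$ and $q(\phi)$ respectively. The summands are orthogonal, $NW'=0$, $NW\subset W$, and $N|_W$ has trace and determinant zero. These assertions hold because they hold in each $\rho_\Pi$.

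Let $I\subset T$ be the ideal generated by the matrix entries of $N$. Let $J$ be the ideal generated by those of $(\phi-up^2)|_W$.

\begin{proposition}\label{key}
We have $JM\subset IM$, and both $I$ and $J$ lie in $\fm_T$.
\end{proposition}

\begin{proof}
Let $\psi\in\mathrm{Mat}_4(T)$ be $\phi-up^2$ on $W$ and $0$ on $W'$. In each $\rho_\Pi$ the operators $\psi$ and $N$ have the same image, namely the $up$-eigenline. Since $M/NM$ is torsion-free by Theorem \ref{mono},
\[
\psi M\subset M\cap NM[1/l]=NM\subset IM.
\]
The submodule $IM$ is stable under $\mathrm{Mat}_4(T)$, and the two-sided ideal generated by $\psi$ is $\mathrm{Mat}_4(J)$. So $JM\subset IM$. As $\rb$ is unramified at $p$, we have $I\subset\fm_T$. Then $JM\neq M$, so $J\subset\fm_T$.
\end{proof}

In particular $\phi$ is the scalar $up^2$ on $\overline W=W/\fm_TW$, where it also has the eigenvalue $up$. So $p\equiv1\bmod l$. Taking $K^p=U^p$, this already proves Theorem \ref{main} when $p\not\equiv1\bmod l$.

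\section{The main level lowering theorem}\label{final}

\subsection{Auxiliary primes}
Fix $S$ as in \S\ref{levels} for the level $U^p$, and put $s=|S|$. Let $\fg=\mathfrak{sp}_4(k)$ with the adjoint action of $\rb$. It is self-dual and absolutely irreducible. Fix an integer $r\geq\max(2,\dim H^1(G_{\QQ,S},\fg(1)))$.

\begin{lemma}\label{primes}
For each $n\geq1$ there is a set $Q$ of $r$ primes outside $S$ with the following properties.
\begin{enumerate}
\item For $v\in Q$, we have $v\equiv1\bmod l^n$, and $\rb(\Frob_v)$ has four distinct eigenvalues.
\item The kernel $\mathrm{Sel}$ of $H^1(G_{\QQ,S\cup Q},\fg)\to\bigoplus_{v\in S}H^1(\QQ_v,\fg)$ satisfies
\[
\dim\mathrm{Sel}+\sum_{v\in S}\dim H^0(\QQ_v,\fg)=2r-4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the field cut out by $\rb$ and $\mu_{l^n}$. An element $z$ with $\rb(z)=2$ is central in $\Gal(L/\QQ)$. It acts on $\fg(1)$ by the scalar $\overline\epsilon(z)$, which is not $1$ because $\overline\epsilon(z)^{-3}=4$. Hence $H^i(\Gal(L/\QQ),\fg(1))=0$ for all $i$. So if $\kappa\in H^1(G_{\QQ,S},\fg(1))$ is nonzero, then $\kappa(G_L)$ is nonzero, and it spans $\fg$ by irreducibility.

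As $\Sp_4(\FF_l)$ is perfect, some $g\in G_{\QQ(\mu_{l^n})}$ maps to a generator of a torus of order $l^2+1$ in $\Sp_4(\FF_l)$. Then $\rb(g)$ has distinct eigenvalues, and $(g-1)\fg\neq\fg$. After multiplying $g$ by an element of $G_L$, we have $\kappa(g)\notin(g-1)\fg$. Chebotarev's theorem gives infinitely many $v$ as in (1) at which $\kappa$ is nonzero. So we can choose $Q$ with $H^1(G_{\QQ,S},\fg(1))\to\bigoplus_{v\in Q}H^1(\QQ_v,\fg(1))$ injective.

The dual Selmer group of $\mathrm{Sel}$ is now zero, and (2) is Wiles's formula \cite[\S2.3]{DDT}. Each $v\in Q$ contributes $\dim H^0(\QQ_v,\fg(1))=2$. The infinite place contributes $-\dim H^0(\mathbb R,\fg)=-4$, since complex conjugation has multiplier $-1$.
\end{proof}

Let $U_0^p\subset U^p$ be obtained by imposing Iwahori level at the primes of $Q$. For $v\in Q$, let $\Delta_v$ be the maximal $l$-quotient of the diagonal torus of $\mathrm{PGSp}_4(\FF_v)$. Then $\Delta=\prod_v\Delta_v$ is a product of $2r$ cyclic groups of order at least $l^n$. Let $U_1^p$ be the kernel of $U_0^p\to\Delta$. Both levels are good. At these levels we omit the primes of $Q$ from $\TT$.

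\begin{lemma}\label{free}
Let $K_p$ be $\Hs$ or $\Pa(p)$.
\begin{enumerate}
\item $M(K_pU_1^p)/\lambda$ is free over $k[\Delta]$, of rank $8^r\rk M(K_pU^p)$.
\item $\Delta$ has $2r$ generators $\delta_i$ such that each $(\delta_i-1)^4$ kills $M(K_pU^p_1)/\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ occur in $M(K_pU_1^p)$, and let $v\in Q$. We use the standard facts on principal series in \cite[\S2.4]{BCGP}. The representation $\Pi_v$ is a constituent of a tame principal series $\chi_1\times\chi_2\rtimes\sigma$, whose parameter is the sum of $\sigma$, $\chi_1\sigma$, $\chi_2\sigma$ and $\chi_1\chi_2\sigma$. By Lemma \ref{primes}(1), no ratio of two of these is $|\cdot|^{\pm1}$. So the principal series is irreducible. Its Iwahori invariants have dimension $8$ if it is unramified and $0$ otherwise. By \eqref{decomp},
\[
\rk M(K_pU_0^p)=8^r\rk M(K_pU^p).
\]

By Proposition \ref{conc} and Hochschild--Serre, $H^i(\Delta,M(K_pU_1^p)/\lambda)$ is $M(K_pU_0^p)/\lambda$ for $i=0$ and is zero for $i>0$. Since $\Delta$ is an $l$-group, this proves (1).

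Let $a$ generate $\FF_v^\times$. Then $\mathrm{diag}(1,1,a,a)$ and $\mathrm{diag}(a,1,a,1)$ generate $\Delta_v$. Their eigenvalues on the pro-$v$ Iwahori invariants of $\Pi_v$ are the values at $a$ of the four characters above. So both are killed by the characteristic polynomial of an inertia element corresponding to $a$. This polynomial has coefficients in the image of $\TT$, and it is $(X-1)^4$ modulo $\fm$. This proves (2).
\end{proof}

\subsection{Local lifting rings}
Let $v\in S\setminus\{p\}$. The representations of $\GSp_4(\QQ_v)$ with a vector fixed by $U^p\cap\GSp_4(\QQ_v)$ lie in finitely many Bernstein components. So their parameters have finitely many inertial types.

Consider lifts of $\rb|_{G_{\QQ_v}}$ with multiplier $\epsilon^{-3}$ and one of these types. If $v=l$, require them also to be de Rham with the weights of Theorem \ref{galois}. Let $R_v$ be the reduction modulo $\lambda$ of the corresponding reduced, $\calO$-flat lifting ring. By \cite[Theorem 3.3.2]{BG}, such a lifting ring has relative dimension $\dim\Sp_4$, plus the dimension of the flag variety if $v=l$. Thus
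\[
\dim R_v=10\quad(v\neq l),\qquad\dim R_l=14.
\]
We need nothing else about these rings. At $p$ we use instead the ring
\[
R_p=k[[z_1,\dots,z_7,a_1,a_2,a_3]]/(a_1^2+a_2a_3),
\]
of dimension $9$. Put $d=10s+2r$ and
\[
R=\Bigl(\widehat{\bigotimes}_{v\in S}R_v\Bigr)[[x_1,\dots,x_{2r-4}]].
\]
This ring does not depend on $n$ or $Q$, and
\begin{equation}\label{dimension}
\dim R=10(s-1)+4+9+(2r-4)=d-1.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{galois}, it suffices to show that $M(\Hs U^p)\neq0$. Suppose that it is zero. Put $h=8^r\rk M(\Pa(p)U^p)$. Fix $n$, and choose $Q$ as in Lemma \ref{primes}.

By Lemma \ref{free}(1), $M(\Hs U_1^p)=0$. So \S\ref{mazur} applies with $K^p=U_1^p$, and we take $M,T,\rho,I,J$ from there. Introduce $10s$ variables $y_i$, and put
\[
\widetilde T=(T/\lambda)[[y_i]],\qquad\widetilde M=(M/\lambda)[[y_i]],\qquad\Lambda=k[\Delta][[y_i]].
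\]
Assign ten of the variables to each $v\in S$, as formal coordinates on $\Sp_4$ at the identity. They define $g_v\in\Sp_4(\widetilde T)$. Put $\rho_v=g_v\,\rho|_{G_{\QQ_v}}\,g_v^{-1}$.

\medskip
\emph{Step 1: there is a local homomorphism $R\to\widetilde T$ with $\fm_R\widetilde M=\fm_{\widetilde T}\widetilde M$.}

For $v\neq p$, the lift $\rho_v$ defines $R_v\to\widetilde T$. Indeed, it is already defined over the reduced flat ring $T[[y_i]]$, at whose $\overline\ZZ_l$-points it is conjugate to the restriction of some $\rho_\Pi$.

For $v=p$, the plane $g_pW$ is a point of the Grassmannian lifting $\overline W$. Send $z_1,\dots,z_4$ to its coordinates. By projection, identify $g_pW$ and its orthogonal complement $g_pW'$ with $\overline W\otimes\widetilde T$ and $\overline W{}'\otimes\widetilde T$. On the second summand, Frobenius is a point of the smooth threefold of $2\times2$ matrices of determinant $p^3$. Send $z_5,z_6,z_7$ to its coordinates, centred at its reduction. Send $a_1,a_2,a_3$ to the entries of the monodromy $\left(\begin{smallmatrix}a_1&a_2\\a_3&-a_1\end{smallmatrix}\right)$ on the first summand; they generate $I\widetilde T$. This defines $R_p\to\widetilde T$. By construction, $\rho_p\equiv\rb$ modulo $\fm_{R_p}\widetilde T+J\widetilde T$.

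Let $\mathfrak a\subset\widetilde T$ be generated by $J$ and the $\fm_{R_v}$ for $v\in S$. Every $\rho_v$ is constant modulo $\mathfrak a$. So a tangent vector of $\widetilde T/\mathfrak a$ defines, through $\rho$, a class in $\mathrm{Sel}$. Suppose this class is zero. Then the vector vanishes on $T$, which is generated by coefficients of characteristic polynomials of $\rho$. Its value on each $g_v$ must then lie in $H^0(\QQ_v,\fg)$.

By Lemma \ref{primes}(2), the maximal ideal of $\widetilde T/\mathfrak a$ therefore has $2r-4$ generators. Send the $x_i$ to lifts of them. Then $\fm_{\widetilde T}=\fm_R\widetilde T+J\widetilde T$. Finally, Proposition \ref{key} gives
\[
J\widetilde M\subset I\widetilde M=(a_1,a_2,a_3)\widetilde M\subset\fm_R\widetilde M.
\]

\medskip
\emph{Step 2: an upper bound.}
By Step 1, $\widetilde M/\fm_R\widetilde M=M/\fm_TM$. By Lemma \ref{free}, this space has dimension at most $4^{2r}h$. So for all $j\geq1$, Nakayama's lemma and \eqref{dimension} give
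\[
\dim_k\widetilde M/\fm_R^{hj}\widetilde M\;\leq\;4^{2r}h\,\dim_kR/\fm_R^{hj}\;\leq\;Cj^{d-1},
\]
where $C$ is independent of $n$, $Q$ and $j$.

\medskip
\emph{Step 3: a lower bound.}
The module $M$ is a nonzero $\Delta$-stable direct summand of $M(\Pa(p)U_1^p)$. So by Lemma \ref{free}(1), $\widetilde M$ is free over $\Lambda$, of rank between $1$ and $h$. Let $\fn$ be the maximal ideal of $\Lambda$. The actions of $R$ and $\Lambda$ commute, so $\widetilde M/\fn\widetilde M$ is an $R$-module of length at most $h$. Hence $\fm_R^h\widetilde M\subset\fn\widetilde M$, and by induction $\fm_R^{hj}\widetilde M\subset\fn^j\widetilde M$.

Take $j=l^n$. Then $\Lambda/\fn^j$ is the ring of polynomials in $d$ variables modulo terms of degree at least $j$. Therefore
\[
\dim_k\widetilde M/\fm_R^{hj}\widetilde M\;\geq\;\dim_k\Lambda/\fn^j=\binom{j+d-1}{d}\;\geq\;\frac{j^d}{d!}.
\]

Steps 2 and 3 give $l^n\leq C\,d!$ for every $n$, which is absurd. So $M(\Hs U^p)\neq0$, and any representation occurring in it is the required $\breve\pi$.\qed

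\begin{thebibliography}{BLGGT}
\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty, R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).
\bibitem[BG]{BG} R.~Bellovin, T.~Gee, \emph{$G$-valued local deformation rings and global lifts}, Algebra Number Theory 13 (2019).
\bibitem[BCGP]{BCGP} G.~Boxer, F.~Calegari, T.~Gee, V.~Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ. Math. IH\'ES 134 (2021).
\bibitem[Bro]{Bro} S.~Brochard, \emph{Proof of de Smit's conjecture: a freeness criterion}, Compos. Math. 153 (2017).
\bibitem[CS]{CS} A.~Caraiani, S.~W.~Shin, \emph{Torsion-vanishing for Siegel modular varieties via supercuspidal congruences}, preprint.
\bibitem[Car]{Car} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).
\bibitem[DDT]{DDT} H.~Darmon, F.~Diamond, R.~Taylor, \emph{Fermat's last theorem}, Current Developments in Mathematics, 1995.
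\bibitem[DT]{DT} A.~Dotto, J.~Thorne, \emph{On the modularity of residually reducible Galois representations of rank 2}, arXiv:2610.41764.
\bibitem[EG]{EG} M.~Emerton, T.~Gee, \emph{$p$-adic Hodge-theoretic properties of \'etale cohomology with mod $p$ coefficients, and the cohomology of Shimura varieties}, Algebra Number Theory 9 (2015).
\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[GT]{GT} W.~T.~Gan, S.~Takeda, \emph{The local Langlands conjecture for $\GSp(4)$}, Ann. of Math. 173 (2011).
\bibitem[GTa]{GTa} W.~T.~Gan, W.~Tantono, \emph{The local Langlands conjecture for $\GSp(4)$, II: the case of inner forms}, Amer. J. Math. 136 (2014).
\bibitem[GG]{GG} T.~Gee, D.~Geraghty, \emph{Companion forms for unitary and symplectic groups}, Duke Math. J. 161 (2012).
\bibitem[GeT]{GeT} T.~Gee, O.~Ta\"ibi, \emph{Arthur's multiplicity formula for $\GSp_4$ and restriction to $\Sp_4$}, J. \'Ec. polytech. Math. 6 (2019).
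\bibitem[GTi]{GTi} A.~Genestier, J.~Tilouine, \emph{Syst\`emes de Taylor--Wiles pour $\GSp_4$}, Ast\'erisque 302 (2005).
\bibitem[vH]{vH} P.~van Hoften, \emph{A geometric Jacquet--Langlands correspondence for paramodular Siegel threefolds}, Math. Z. 299 (2021).
\bibitem[Ibu]{Ibu} T.~Ibukiyama, \emph{Supersingular loci of low dimensions and parahoric subgroups}, Osaka J. Math. 59 (2022).
\bibitem[Igu]{Igu} J.~Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. 72 (1960).
\bibitem[Kis]{Kis} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. 170 (2009).
\bibitem[LS]{LS} K.-W.~Lan, B.~Stroh, \emph{Nearby cycles of automorphic \'etale sheaves}, Compos. Math. 154 (2018).
\bibitem[MS]{MS} J.~Manning, J.~Shotton, \emph{Ihara's lemma for Shimura curves over totally real fields via patching}, Math. Ann. 379 (2021).
\bibitem[Mok]{Mok} C.~P.~Mok, \emph{Galois representations attached to automorphic forms on $\GL_2$ over CM fields}, Compos. Math. 150 (2014).
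\bibitem[MT]{MT} A.~Mokrane, J.~Tilouine, \emph{Cohomology of Siegel varieties with $p$-adic integral coefficients and applications}, Ast\'erisque 280 (2002).
\bibitem[RZ]{RZ} M.~Rapoport, Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, 1996.
\bibitem[Rib]{Rib} K.~Ribet, \emph{On modular representations of $\Gal(\overline\QQ/\QQ)$ arising from modular forms}, Invent. Math. 100 (1990).
\bibitem[RS]{RS} B.~Roberts, R.~Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math. 1918, 2007.
\bibitem[RW]{RW} M.~R\"osner, R.~Weissauer, \emph{Global liftings between inner forms of $\GSp(4)$}, J. Number Theory 263 (2024); arXiv:2103.14715.
\bibitem[SGA7]{SGA7} P.~Deligne, N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, 1973.
\bibitem[TW]{TW} R.~Taylor, A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. 141 (1995).
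\bibitem[Wa1]{Wang} H.~Wang, \emph{Level lowering on Siegel modular threefold of paramodular level}, arXiv:1910.07569.
\bibitem[Wa2]{Wang2} H.~Wang, \emph{Arithmetic level raising for certain quaternionic unitary Shimura variety}, arXiv:2204.06976.
\bibitem[Wei]{Wei} R.~Weissauer, \emph{Four dimensional Galois representations}, Ast\'erisque 302 (2005).
\bibitem[Yam]{Yam} T.~Yamauchi, \emph{Serre weights for $\GSp_4$ over totally real fields}, arXiv:2006.07824.
\bibitem[Yu06]{Yu06} C.-F.~Yu, \emph{The supersingular loci and mass formulas on Siegel modular varieties}, Doc. Math. 11 (2006).
\bibitem[Yu11]{Yu11} C.-F.~Yu, \emph{Geometry of the Siegel modular threefold with paramodular level structure}, Proc. Amer. Math. Soc. 139 (2011).
\end{thebibliography}

\end{document}
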